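\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bd}{\partial}
\newcommand{\cbd}{\partial^*}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\HH}{\tilde H}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{span}

\begin{document}
\title{An Area Law for Simplicial Spanning Forests}
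\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Simplicial Matrix-Tree Theorem defines a probability measure on the $k$-dimensional spanning trees of a finite complex, and hence a random spanning $k$-forest in any triangulation of $\R^d$. Lyons asked for the homology of such forests, in search of analogues of Pemantle's theorem and of the one-end theorem. We determine the pairs $(k,d)$ for which these analogues hold in all periodic triangulations of $\R^d$. Both fail whenever $2\le k\le d-2$, starting with $2$-forests in $\R^4$. In this range every periodic triangulation has a periodic subdivision whose forest has infinite-dimensional rational homology and compactly supported cohomology. A box contributes to each a rank proportional to its surface area, which is the largest order possible. On the cubical lattice we obtain the same conclusion by prescribing weights on an arbitrarily sparse set of cells, whatever the other weights are. We do not settle the case of the cubical lattice with all weights equal.
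\end{abstract}

\maketitle

\section{Introduction}

Our subject is the homology of a random spanning tree of Euclidean space, when the tree has dimension greater than one.

\subsection{Pemantle's theorem}
Choose a spanning tree of a large box in $\Z^d$ uniformly at random, and let the box grow. The law of the tree converges to that of the \emph{uniform spanning forest}. The limit has no cycles, but it may be disconnected, since the path between two given vertices may escape to infinity.

\begin{theorem}[Pemantle \cite{Pemantle}; Benjamini, Lyons, Peres and Schramm \cite{BLPS}]\label{thm:classical}
Let $d\ge2$. Almost surely, the uniform spanning forest of $\Z^d$ is connected if $d\le4$ and has infinitely many components if $d\ge5$. Almost surely, each component has one end.
\end{theorem}

Call a structure on $\R^d$ \emph{periodic} if it is invariant under a finite-index subgroup of $\Z^d$. Theorem~\ref{thm:classical} remains true for every connected, locally finite periodic graph in $\R^d$, with any periodic edge weights. Indeed, the number of components depends only on whether independent random walks intersect \cite[\S9]{BLPS}, and the statement about ends is treated in \cite{BLPS,LMS}. So for graphs the answer depends on $d$ alone.

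\subsection{Simplicial spanning forests and Lyons's questions}
Let $\Delta$ be a finite simplicial or cubical complex, and give each $k$-cell $e$ a weight $c_e>0$. A \emph{$k$-tree} of $\Delta$ is a maximal set $T$ of $k$-cells supporting no nonzero $k$-cycle. We identify $T$ with its union with the $(k-1)$-skeleton. When $\Delta$ is contractible, $\HH_{k-1}(T;\Z)$ is finite. Extending Kalai's enumeration \cite{Kalai}, Duval, Klivans and Martin \cite{DKM,DKM2} computed
\[
\sum_T |\HH_{k-1}(T;\Z)|^2\prod_{e\in T}c_e
\]
from the determinant of a reduced Laplacian. The \emph{random $k$-tree} of $\Delta$ takes the value $T$ with probability proportional to the corresponding summand. (For general $\Delta$ one uses the torsion subgroup.) Lyons \cite{Lyons03,Lyons09} introduced this measure and showed that it converges along any exhaustion of an infinite complex. We call the limit $F$ the \emph{random $k$-forest}.

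Lyons \cite[\S12]{Lyons03} posed two questions about $F$, for the cubical lattice. What is its homology in dimension $k-1$? What is the $k$-dimensional cohomology of its one-point compactification, that is, the compactly supported cohomology $H^k_c(F)$? We say that $F$ is \emph{acyclic} if $\HH_{k-1}(F;\Q)=0$, and \emph{one-ended} if $H_c^k(F;\Q)=0$. The second condition means that $F$ supports no infinite $k$-cycle. For $k=1$ these are the two properties in Theorem~\ref{thm:classical}, and the case $k=d-1$ follows by duality. For the remaining values of $k$, Lyons \cite[\S1]{Lyons09} points to the lack of analogues of the random walk algorithms used for graphs. Later work on random $k$-trees has concentrated on complete complexes and other complexes of large degree; see, e.g., \cite{KN,Meszaros,MP,NP}.

\subsection{Results on periodic complexes}
Let $\X$ be the cubical lattice in $\R^d$ or a periodic subdivision of it, and let $\Lambda_n$ be its subcomplex on $[-n,n]^d$. Let $b_n$ be the dimension of the subspace of $\HH_{k-1}(F;\Q)$ spanned by cycles in $\Lambda_n$. Let $b^n$ be the dimension of the subspace of $H^k_c(F;\Q)$ spanned by cochains supported in $\Lambda_n$. For a $k$-tree $T$ and a $k$-cell $e\notin T$, the \emph{fundamental cycle} $z_e$ is the unique cycle supported on $T\cup\{e\}$ with $z_e(e)=1$.

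\begin{definition}\label{def:area}
The weighted complex $\X$ \emph{obeys the area law} in dimension $k$ if there is a constant $a>0$ with the following two properties.
\begin{enumerate}
\item Almost surely, $b_n$ and $b^n$ lie between $an^{d-1}$ and $a^{-1}n^{d-1}$ for all large $n$.
\item For all large $n$, the random $k$-tree $T$ of $\Lambda_n$ satisfies
$\EE\sum_{e\notin T}|\supp z_e|\ge an^{2d}$.
\end{enumerate}
\end{definition}

The upper bounds in (1) hold for every $\X$ and all weights. Property (2) says that an average fundamental cycle contains a positive fraction of all the $k$-cells in the box. Our main result concerns the measure with no weights other than Kalai's torsion factor.

\begin{theorem}[\textbf{Area Law for Triangulations}]\label{thm:tri}
Let $2\le k\le d-2$. Every periodic triangulation of $\R^d$ has a periodic simplicial subdivision that, with all weights equal to $1$, obeys the area law in dimension $k$.
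\end{theorem}

There is also a weighted version for the cubical lattice itself.

\begin{theorem}[\textbf{Weighted Area Law}]\label{thm:cube}
Let $2\le k\le d-2$. There are periodic sets $S$ of $k$-cells of the cubical lattice, of arbitrarily small density, and periodic weights on $S$, such that the lattice obeys the area law in dimension $k$ for every choice of positive weights outside $S$.
\end{theorem}

Theorems~\ref{thm:tri} and~\ref{thm:cube} are proved in Sections~\ref{sec:books} and~\ref{sec:sheets}, respectively. In Section~\ref{sec:cor} we deduce exactly how far Theorem~\ref{thm:classical} extends as a statement about $\R^d$.

\begin{corollary}\label{cor:class}
Let $1\le k\le d-1$.
\begin{enumerate}
\item The random $k$-forest of every periodic triangulation of $\R^d$ is almost surely acyclic if and only if $k=d-1$, or $k=1$ and $d\le4$.
\item The random $k$-forest of every periodic triangulation of $\R^d$ is almost surely one-ended if and only if $k=1$, or $k=d-1$ and $d\le4$.
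\end{enumerate}
The same holds with ``every periodic weighting of the cubical lattice'' in place of ``every periodic triangulation of $\R^d$.''
\end{corollary}

These results fall short of Lyons's questions as he stated them: our subdivisions and weights are constructed for the purpose, and the proofs do not apply to the cubical lattice with equal weights.

In place of random walks we use an inequality valid for every determinantal measure on the bases of a real vector matroid. For disjoint sets $A,B$ of $k$-cells, the \emph{exchange rank} $\rho(A,B)$ is the rank of the matrix $(z_e(f))$ with rows $e\in A\sm T$ and columns $f\in B\cap T$. Let $Q$ be the projection matrix that governs the measure (Section~\ref{sec:det}), and write $\|Q_{AB}\|^2=\sum_{e\in A,f\in B}Q_{ef}^2$.

\begin{theorem}[\textbf{Exchange Rank Inequality}]\label{thm:rank}
For disjoint sets $A,B$ and every integer $r\ge0$,
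\[
\PP\big(\rho(A,B)\le r\big)\le 64^r\exp\big(-\tfrac34\|Q_{AB}\|^2\big).
\]
\end{theorem}

We prove this in Section~\ref{sec:rank}. It is related to the mean projection theorem of Kirchhoff, Maurer and Lyons, extended to minors by Kassel and L\'evy \cite{KL}, which recovers $Q$ as an average of exchange matrices.

The inequality shows that many independent cycles cross any fixed cut. That alone does not make a cycle infinite, because cycles can cancel. In Section~\ref{sec:networks} we show that cancellation along a cut is exponentially unlikely if the boundaries of suitable cells behave like random integer vectors. A Peierls argument then gives the area law. The idea that random coefficients attain a min-cut bound comes from network coding \cite{ADT,Ho}, although here the coefficients are dependent and the network has feedback. Sections~\ref{sec:sheets} and~\ref{sec:books} construct the required cells in $\R^d$. Property (2) of the area law is a lattice counterpart of the giant shadow found by Linial and Peled \cite{LP} in Linial--Meshulam complexes.

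\section{Notation and definitions}

\subsection{Complexes}
Triangulations are rectilinear and locally finite. From now on coefficients are real, which changes none of the ranks above. We orient the cells and identify chains with cochains. The boundary map is $\bd$, and its transpose is $\cbd$. A \emph{coboundary} is a $k$-cochain $\cbd\alpha$ with $\alpha$ finitely supported, and a \emph{cycle}, unless otherwise specified, is a finitely supported $k$-cycle. The join is denoted by $*$. For $x\in\Z^d$, $|x|$ is the maximum norm.

\subsection{Determinantal measures}\label{sec:det}
Let $E$ be the set of $k$-cells of a finite complex, and let $\cZ\subseteq\R^E$ be the space of cycles, so that $\cZ^\perp$ is the space of coboundaries. Regard $c$ as a diagonal matrix, and let $Q$ be the orthogonal projection onto $c^{1/2}\cZ^\perp$. Its kernel is $c^{-1/2}\cZ$. Accordingly, the \emph{energy} of a coboundary $w$ is $\sum c_ew(e)^2$, and that of a cycle $z$ is $\sum z(e)^2/c_e$.

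Write $Q=UU^{\mathsf T}$, where $U$ has orthonormal columns, and let $U_T$ consist of the rows indexed by $T$. The random $k$-tree equals $T$ with probability $(\det U_T)^2$ \cite[\S3]{Lyons09}. This formula defines a measure for any subspace $\cZ\subseteq\R^E$. We use three standard facts about such measures \cite{Lyons03,Lyons14}. Let $S\subseteq E$.
\begin{enumerate}
\item[(D1)] $\PP(S\subseteq T)=\det Q_{SS}$ and $\PP(S\cap T=\emptyset)=\det(I-Q)_{SS}$. By Hadamard's inequality, each determinant is at most the product of its diagonal entries.
\item[(D2)] $|T\cap S|$ is distributed as a sum of independent Bernoulli variables whose means are the eigenvalues of $Q_{SS}$.
\item[(D3)] Conditionally on $T\sm S=T'$, the law of $T\cap S$ is the measure given by the same weights and the subspace $\{z|_S: z\in\cZ,\ \supp z\subseteq T'\cup S\}$ of $\R^S$.
\end{enumerate}

The cycles supported on $T\cup A$ have basis $\{z_e:e\in A\sm T\}$. Thus $\rho(A,B)$ is the dimension of the space of their restrictions to $B$.

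\section{The exchange rank of a random tree}\label{sec:rank}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Put $\omega=\|Q_{AB}\|^2$. Let $K$ be the $E\times E$ matrix that agrees with $Q$ on $B\times A$ and is zero elsewhere. Set $U(t)=(I-tK)U$, and for each tree $T$ define
\[
p_T(t)=\det U(t)_T/\det U_T.
\]
This is a polynomial with $p_T(0)=1$.

First we bound its degree. Let $G=UU_T^{-1}$, an $E\times T$ matrix. Its rows indexed by $T$ form the identity. Its columns are orthogonal to $c^{-1/2}\cZ$, so $G_{ef}=-(c_e/c_f)^{1/2}z_e(f)$ for $e\notin T$. Hence $G_{A,B\cap T}$ has rank $\rho(A,B)$. Now $p_T(t)=\det(I-tK_{T,A}G_{A,T})$, and the nonzero rows of $K_{T,A}$ lie in $B\cap T$. Therefore
\[
p_T(t)=\det(I-tK_{B\cap T,A}\,G_{A,B\cap T}),\qquad\text{so that}\qquad \deg p_T\le\rho(A,B).
\]

Next we show that $p_T$ is usually small on $[\frac12,1]$. We have $\tr(U^{\mathsf T}KU)=\tr(KQ)=\omega$ and $\tr(U^{\mathsf T}K^{\mathsf T}KU)\le\omega$. A positive semidefinite matrix $X$ satisfies $\det X\le\exp\tr(X-I)$. So the Binet--Cauchy formula gives, for $\frac12\le t\le1$,
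\begin{equation}\label{eq:small}
\EE\,p_T(t)^2\le\det\big(U(t)^{\mathsf T}U(t)\big)\le e^{-2t\omega+t^2\omega}\le e^{-3\omega/4}.
\end{equation}

Finally, suppose that $\deg p_T\le r$, and interpolate $p_T(0)$ from the nodes $t_i=(r+1+i)/(2r+2)$, $0\le i\le r$. The $i$th Lagrange coefficient has absolute value
\[
\frac{(2r+1)!}{r!\,(r+1+i)\,i!\,(r-i)!}\le\binom{2r+1}{r}\binom ri\le4^r\binom ri.
\]
By the Cauchy--Schwarz inequality, $1\le64^r\sum_i2^{-r}\binom ri p_T(t_i)^2$. Take expectations and apply \eqref{eq:small}.
\end{proof}

Since $\frac34-\frac1{10}\log64>\frac13$, we have in particular
\begin{equation}\label{eq:rank}
\PP\big(\rho(A,B)\le\tfrac1{10}\|Q_{AB}\|^2\big)\le\exp\big(-\tfrac13\|Q_{AB}\|^2\big).
\end{equation}

\section{Networks and the area law}\label{sec:networks}

Throughout this section, $\X$ is the cubical lattice or a periodic subdivision of it, $d\ge4$, and the weights are arbitrary.

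\subsection{General definitions}
We use a second copy of $\Z^d$, whose points are called \emph{sites}. Fix positive integers $L,D,N$. Suppose that we are given disjoint sets $E_x$ of $k$-cells of weight $1$, one for each site $x$, with $E_x$ at bounded distance from $Lx$. Their members are the \emph{active} cells. Suppose also that each $e\in E_x$ has a \emph{label} $u(e)\in\{-N,\dots,N\}^D$, and that all labels occur equally often in $E_x$. Define
\[
\pi_x\colon\R^{E_x}\to\R^D,\qquad \pi_x(\lambda)=\sum_{e\in E_x}\lambda(e)u(e).
\]
The rows of $\pi_x$ are orthogonal, and each has squared length $|E_x|N(N+1)/3$. For sets of sites $I,J$, write $E_I=\bigcup_{x\in I}E_x$ and $\rho(I,J)=\rho(E_I,E_J)$.

Let $T$ be the random $k$-tree of $\Lambda_M$. A site $x$ is \emph{intact} if every $\lambda\in\ker\pi_x$ extends to a cycle whose other cells are inactive cells of $T$. Otherwise it is \emph{broken}.

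\begin{definition}\label{def:network}
These data form a \emph{network} with parameters $\kappa,\varepsilon$ if there is a constant $R_0$ such that, for every $M$, the following hold among the sites with $L|x|\le M-R_0$.
\begin{enumerate}
\item[(N1)] $\|Q_{E_xE_y}\|^2\ge\kappa$ whenever $x$ and $y$ are adjacent.
\item[(N2)] For every set $I$ of sites, $\PP(\text{all sites of $I$ are broken})\le\varepsilon^{|I|}$.
\end{enumerate}
Put $C_D=3D(D+1)e^{3D}$. The network is \emph{good} if
\begin{equation}\label{eq:good}
\delta:=2\sqrt\varepsilon+2e^{-\kappa/6}+\frac{2C_D}{2N+1}\le(100d)^{-4}.
\end{equation}
\end{definition}

We fix a good network, and consider only sites in the range just described.

\subsection{Cancellation along a cut}
Fix disjoint sets of sites $A$ and $B$. Let $\cK$ be the space of cycles supported on $T\cup E_A$ that vanish on $E_B$. Then
\begin{equation}\label{eq:dimK}
\dim\cK=|E_A\sm T|-\rho(A,B).
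\end{equation}
A site $x$ is \emph{reached} if $x\in A$ or if some member of $\cK$ is nonzero on $E_x$. No site of $B$ is reached.

\begin{lemma}\label{lem:cancel}
Let $I,J$ be disjoint sets of sites and let $h\ge1$. Consider the event that all sites of $I$ are intact and reached, no site of $J$ is reached, and $\rho(I,J)\ge\rho(A,B)+h$. Its probability is at most $C_D^{|I|}(2N+1)^{-h}$.
\end{lemma}

\begin{proof}
Write $I\sm A=\{x_1,\dots,x_t\}$, and abbreviate $E_i=E_{x_i}$ and $\pi_i=\pi_{x_i}$. Condition on $T'=T\sm\bigcup_iE_i$. This determines which sites are intact, and we may assume that all sites of $I$ are.

Let $\cL_0$ be the space of cycles supported on $T\cup E_A\cup E_I$ that vanish on $E_J$. It depends only on $T'$. Let $\cL_i$ consist of the members of $\cL_{i-1}$ that vanish on $E_i\sm T$. Define subspaces of $\R^D$ by
\[
V_i=\{\pi_i(z|_{E_i}):z\in\cL_{i-1}\},\qquad S_i=\Span\{u(e):e\in T\cap E_i\},
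\]
and put $j_i=D-\dim(V_i+S_i)$ and $n_i=|T\cap E_i|$. Note that $V_i$ depends only on $T'$ and $T\cap E_1,\dots,T\cap E_{i-1}$.

Because $x_i$ is intact and $T$ supports no cycle, the labels of $T\cap E_i$ are linearly independent. Intactness also shows that the image of $\cL_{i-1}$ in $\R^{E_i}$ contains $\ker\pi_i$, so it equals $\pi_i^{-1}(V_i)$. The image of $\cL_i$ is therefore isomorphic to $V_i\cap S_i$. The two restriction maps have the same kernel, whence
\[
\dim\cL_{i-1}-\dim\cL_i=|E_i|-D+\dim V_i-\dim(V_i\cap S_i)=|E_i\sm T|-j_i.
\]
Moreover, $\dim\cL_0\le|E_A\sm T|+\sum_i|E_i\sm T|-\rho(I,J)$. On our event $\cK\subseteq\cL_t$, since no site of $J$ is reached. Using \eqref{eq:dimK}, and the fact that each $x_i$ is reached, we obtain
\begin{equation}\label{eq:excess}
\sum_ij_i\ge h\qquad\text{and}\qquad V_i\cap S_i\ne0\quad\text{for all }i.
\end{equation}

Fix the numbers $n_i\ge1$ and $j_i$. Suppose for a moment that $T\cap E_1,T\cap E_2,\dots$ are chosen in turn, by drawing $n_i$ cells from $E_i$ independently and uniformly. If the labels $u_1,\dots,u_{n_i}$ are linearly independent and $V_i\cap S_i\neq0$, then some $u_l$ lies in $V_i+\Span(u_1,\dots,u_{l-1})$. That subspace is determined by the earlier draws and has codimension at least $j_i$. A subspace of codimension $j$ contains at most a fraction $(2N+1)^{-j}$ of the labels, because some $D-j$ coordinates determine the rest. So the number of possibilities for $(T\cap E_i)_i$ on our event is at most
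\[
\prod_i\frac{|E_i|^{n_i}}{n_i!}\,n_i\,(2N+1)^{-j_i}.
\]

Now let $Q'$ be the projection for the conditional measure. By (D3) it annihilates $\ker\pi_i$. So for $e\in E_i$, the entry $Q'_{ee}$ is at most the squared length of the projection of $e$ onto the row space of $\pi_i$, which is at most $3D/|E_i|$. By (D1), each possibility has conditional probability at most $\prod_i(3D/|E_i|)^{n_i}$. It remains to sum over the $n_i$, using $\sum_nn(3D)^n/n!=3De^{3D}$, and over the at most $(D+1)^t$ sequences $(j_i)$ allowed by \eqref{eq:excess}.
\end{proof}

\begin{proposition}\label{prop:cut}
Let $I,J$ be disjoint sets of sites such that every site of $I$ has a neighbor in $J$. The probability that all sites of $I$ are reached, no site of $J$ is reached, and $\rho(A,B)\le|I|$ is at most $\delta^{|I|}$.
\end{proposition}

\begin{proof}
Let $h=|I|\ge1$. Some subset $I'\subseteq I$ of size $\lceil h/2\rceil$ is entirely broken or entirely intact. There are at most $2^h$ choices of $I'$; fix one. It is entirely broken with probability at most $\varepsilon^{h/2}$. By (N1) we have $\|Q_{E_{I'}E_J}\|^2\ge\kappa h/2$, and \eqref{eq:good} forces $\kappa\ge40$. So \eqref{eq:rank} gives $\rho(I',J)\ge2h$, except with probability $e^{-\kappa h/6}$. In the remaining case Lemma~\ref{lem:cancel} applies to $I'$ and $J$. The total is at most
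\[
2^h\Big(\varepsilon^{h/2}+e^{-\kappa h/6}+C_D^h(2N+1)^{-h}\Big)\le\delta^h.\qedhere
\]
\end{proof}

\subsection{Summing over cuts}
We now apply Peierls's argument in coordinate planes; see \cite[\S1.4]{Grimmett} for the planar duality involved. A \emph{marked contour} is a self-avoiding path or circuit in the dual lattice of such a plane, with one endpoint selected on each edge that it crosses. It \emph{occurs} if the selected endpoints are reached and the other endpoints are not. Put $\beta=24\delta^{1/4}$, so that $\beta\le0.24/d$.

\begin{proposition}\label{prop:peierls}
Let $R>r\ge1$.
\begin{enumerate}
\item If $A$ and $B$ are the cube $\{|x|\le r\}$ and the shell $\{|x|=R\}$, in either order, then $\PP\big(\rho(A,B)\le(2r+1)^{d-1}\big)\le e^{-r}$.
\item If $A=\{x\}$, $B=\emptyset$ and $|x|,|y|\le R/2$, then $y$ is reached with probability at least $1/2$.
\end{enumerate}
\end{proposition}

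\begin{proof}
(1) The cube meets $(2r+1)^{d-2}$ planes parallel to the first two axes. In each of them some marked circuit occurs that surrounds the section of the cube. The total length $\ell$ of these circuits is at least $4(2r+1)^{d-1}$. In one plane there are at most $l\,3^l2^l\le12^l$ marked circuits of length $l$ around a given point. So there are at most $24^\ell$ families of total length $\ell$. A family selects at least $\ell/4\ge(2r+1)^{d-1}$ distinct sites. By Proposition~\ref{prop:cut}, the probability in question is at most $\sum_{\ell\ge4(2r+1)^{d-1}}\beta^\ell\le e^{-r}$.

(2) Here $\rho(A,B)=0$. Pass from $x$ to $y$ by changing one coordinate at a time. If $y$ is not reached, then one of these $d$ steps goes from a reached site $p$ to an unreached site $p'$. Fix a coordinate plane through $p$ and $p'$, and intersect it with $[-R,R]^d$. In this square some marked contour occurs that separates $p$ from $p'$. Let $\ell$ be its length. Either it is a circuit around $p$ or $p'$, or it has both ends on the boundary of the square, in which case $\ell\ge R\ge|p-p'|$. In both cases it crosses the segment $pp'$ within distance $\ell$ of $p$ or $p'$. There are at most $2\ell\cdot\ell\cdot3^\ell2^\ell\le24^\ell$ such marked contours. Hence $y$ fails to be reached with probability at most $d\sum_{\ell\ge1}\beta^\ell<1/2$.
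\end{proof}

\begin{theorem}\label{thm:network}
A weighted complex that contains a good network obeys the area law.
\end{theorem}

\begin{proof}
For property (2) of Definition~\ref{def:area}, take $M=n$ and $R=\lfloor(n-R_0)/L\rfloor$. If $y\ne x$ is reached from $A=\{x\}$, then $E_y$ meets $\supp z_e$ for some $e\in E_x\sm T$. Sum Proposition~\ref{prop:peierls}(2) over all pairs $x\neq y$.

For property (1), fix $n'\ge n$. Let $b_{n,n'}$ be the rank of $\HH_{k-1}(T\cap\Lambda_n)\to\HH_{k-1}(T\cap\Lambda_{n'})$. Let $b^{n,n'}$ be the dimension of the space of $k$-cochains on $T\cap\Lambda_n$, modulo those that agree on $T$ with $\cbd\alpha$ for some $\alpha$ supported in $\Lambda_{n'}$. Both numbers depend only on $T\cap\Lambda_{n'+1}$, so bounds on their laws pass to $F$ as $M\to\infty$. For $F$, they decrease to $b_n$ and $b^n$ as $n'\to\infty$.

Choose $r=n/L-O(1)$ so that the cube $A=\{|x|\le r\}$ has $E_A\subseteq\Lambda_n$. Choose a shell $B$ so far away that $E_B$ misses $\Lambda_{n'+1}$, and take $M$ large. If $\lambda\in\R^{E_A\sm T}$ and $\bd\lambda$ bounds in $T\cap\Lambda_{n'}$, then $\sum\lambda(e)z_e$ lies in $\Lambda_{n'}$ and so vanishes on $E_B$. Thus $b_{n,n'}\ge\rho(A,B)$. If a cochain on $T\cap E_A$ agrees on $T$ with $\cbd\alpha$ as above, then it annihilates every cycle supported on $T\cup E_B$. Thus $b^{n,n'}\ge\rho(B,A)$. By Proposition~\ref{prop:peierls}(1), both $b_n$ and $b^n$ exceed $(2r+1)^{d-1}$ except with probability $2e^{-r}$. The Borel--Cantelli lemma gives the lower bounds.

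For the upper bounds, note that a $(k-1)$-cycle in $\Lambda_n$ bounds a chain in $T$. Subtracting the boundary of the part of that chain inside $\Lambda_n$ leaves a cycle on the surface of $\Lambda_n$. So $b_{n,n}=O(n^{d-1})$. Since $T\cap\Lambda_n$ has no $k$-cycles, each of its $k$-cochains is the restriction of $\cbd\alpha$ for some $\alpha$ on $\Lambda_n$. The part of $\alpha$ off the surface contributes nothing to $b^{n,n}$, so $b^{n,n}=O(n^{d-1})$ as well.
\end{proof}

\section{Sheets and tubes}\label{sec:sheets}

From now on $2\le k\le d-2$. Our goal is to construct good networks.

\subsection{Wirings}
Fix positive integers $m$ and $N$. Attach $m$ \emph{variables} to each edge of the lattice of sites, and let $D=2dm$. We index the coordinates of a label at $x$ by the $D$ variables $v$ on the edges at $x$, and put $u_v=0$ for all other variables.

\begin{definition}
A \emph{wiring} consists of labeled sets $E_x$ of equal size, as in Section~\ref{sec:networks}, and finite sets $W_x$ of inactive $k$-cells, called \emph{wires}. These are periodic, each wire lies in at most two of the $W_x$, and the following hold.
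\begin{enumerate}
\item[(W1)] If $I$ is finite and $\lambda\in\R^{E_I}$ satisfies $\sum_e\lambda(e)u(e)_v=0$ for all $v$, then $\lambda$ extends to a cycle whose other cells lie in $\bigcup_{x\in I}W_x$.
\item[(W2)] For each wire $f$, some coboundary $w_f$ is $1$ on $f$ and $0$ on the other wires.
\item[(W3)] For each variable $v$, some coboundary $w_v$ vanishes on the wires and equals $u(e)_v$ on each active cell $e$.
\end{enumerate}
\end{definition}

We always choose $w_f$ and $w_v$ periodically. Estimates involving them are then uniform, and apply in $\Lambda_M$ outside a bounded distance from its surface.

\begin{proposition}\label{prop:wiring}
For all large $L$ there is a periodic $k$-dimensional subcomplex $Y$ of the cubical lattice, of density $O(L^{-2})$, with the following property. In the cubical lattice, or in any periodic subdivision of it, the $k$-cells in $Y$ are the active cells and wires of a wiring. The $w_f$ and $w_v$ are coboundaries of cochains supported in $Y$.
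\end{proposition}

\begin{proof}
\emph{A matrix of zeros and ones.} The rows are the pairs $(v,i)$, where $v$ is a variable and $1\le i\le2N$. For each $v$ and $i<2N$ there is a \emph{linking} column, with ones in rows $(v,i)$ and $(v,i+1)$. For each site $x$ and each label $u$ at $x$ there is an \emph{active} column. It has ones in the rows $(v,i)$ for the first $u_v$ even values of $i$ if $u_v>0$, and for the first $|u_v|$ odd values if $u_v<0$. Consider the functional on columns that adds the entries in the rows $(v,i)$ with signs $(-1)^i$. It takes the value $u_v$ on an active column, and the linking columns of $v$ are a basis of its kernel on those rows.

The \emph{home} of an active column is its site. The home of a row or linking column is the lexicographically smaller end of the edge carrying its variable. A row and a column are \emph{incident} if their entry is $1$, in which case their homes are at distance at most $1$. Number the rows and columns by positive integers $\nu(\cdot)$, invariantly under $6\Z^d$, so that two with homes at distance at most $5$ have different numbers. Let $L\ge3\max\nu+3$.

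\emph{The complex.} Write $\R^d=\R^k\times\R^{d-k}$, and let $\mathbf e_1,\mathbf e_2$ be the first two unit vectors of either factor. For a row $\xi$ or column $\gamma$ with home $x=(x',x'')$, put
\[
q_\xi=Lx'+3\nu(\xi)\mathbf e_1+[0,1]^k,\qquad
\Pi_\gamma=Lx'+[-2L,2L]^k,\qquad
p_\gamma=Lx''+3\nu(\gamma)\mathbf e_1.
\]
The \emph{sheet} of $\gamma$ is the $k$-sphere $\bd(\Pi_\gamma\times[p_\gamma,p_\gamma+\mathbf e_1])$, with the interior of $q_\xi\times p_\gamma$ removed for each incident row $\xi$. The removed cubes are disjoint. Because $k\ge2$, the sheet is a connected orientable manifold.

For a row $\xi$ with home $x$, consider the lattice points of $Lx''+[-2L,2L]^{d-k}$ whose first coordinate is divisible by $L$ or whose second coordinate is not. (Here we use $d-k\ge2$.) They span a connected graph, since each can be joined to the face where the first coordinate is least. This graph misses every segment $[p_\gamma,p_\gamma+\mathbf e_1]$. Choose a spanning tree of it, the same up to translation for all $\xi$. Add the edges $[p_\gamma,p_\gamma+\mathbf e_2]$ for the columns $\gamma$ incident to $\xi$, and call the resulting tree $G_\xi$. The \emph{tube} of $\xi$ is $\bd q_\xi\times G_\xi$. It is homotopy equivalent to a $(k-1)$-sphere.

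Let $Y$ be the union of the sheets and tubes. A piece with home $x$ lies in $Lx+[-2L,2L]^d$, so pieces with homes at distance at least $5$ are disjoint. For closer pieces, the choice of $\nu$ shows that distinct sheets are disjoint, distinct tubes are disjoint, and the tube of $\xi$ meets the sheet of $\gamma$ only if they are incident. They then meet in the boundary component $\bd q_\xi\times p_\gamma$. There are $O(L^k+L^{d-k})$ cells per site, which gives the density.

\emph{The wiring.} Mark one $k$-cell in each sheet, periodically. Orient the sheet, and its marked cell with it, so that the sheet has boundary $\sum_\xi\bd q_\xi\times p_\gamma$. The active cells are the marked cells of the active sheets, and all other $k$-cells of $Y$ are wires. Let $Y_v$ be the union of the tubes and linking sheets of $v$. Let $W_x$ consist of the wires in the active sheets of $x$ and in the $Y_v$ for variables $v$ at $x$.

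A linear combination of sheets can be completed to a cycle by chains in the tubes if and only if the corresponding combination of columns is zero. This proves (W1). It also shows that $Y_v$ has no $k$-cycles, since the linking columns are independent and a tube has no $k$-cycles.

The dual graph of a sheet is connected. So by changing a $(k-1)$-cochain on the interior cells of a sheet, we can give its coboundary any prescribed values on the unmarked cells of that sheet, without affecting the rest of $Y$. This proves (W2) for wires in active sheets. For $f\in Y_v$, choose $\alpha$ on $Y_v$ whose coboundary on $Y_v$ is $f$; this is possible as $Y_v$ has no $k$-cycles. Then correct $\alpha$ on the finitely many active sheets that meet $Y_v$.

For (W3), take a $(k-1)$-cocycle on the tube of $(v,i)$ with value $(-1)^i$ on its cross-sections, for each $i$. Correct their sum $\alpha$ so that $\cbd\alpha$ vanishes on the unmarked cells of all sheets. The value of $\cbd\alpha$ on a marked cell is then the value of $\alpha$ on the boundary of the sheet. This is $0$ for a linking sheet and $u_v$ for an active one.
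\end{proof}

\subsection{From wirings to networks}
For a variable $v$ on the edge $xy$, let $\phi^x_v\in\R^{E_x}$ be the unit vector proportional to $e\mapsto u(e)_v$. For fixed $x$ these vectors are orthonormal. By (W1), $\phi^x_v-\phi^y_v$ extends to a cycle. Call a wire $f$ \emph{filled} if $\bd f$ bounds a chain of inactive cells of $T$. This notion, and the next lemma, still make sense if the wires are subdivided while their boundaries and the active cells are not.

\begin{lemma}\label{lem:criterion}
Let $0<\theta,\eta\le1$. Suppose that, outside a bounded distance from the surface of $\Lambda_M$:
\begin{enumerate}
\item[(a)] for each $v$, some coboundary equals $u(e)_v$ on each active cell $e$, and has at least a fraction $\theta$ of its energy on the active cells;
\item[(b)] for each $v$, some cycle equals $\phi_v^x-\phi_v^y$ on the active cells, and has energy at most $\theta$ on the other cells;
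\item[(c)] for each set $\Sigma$ of wires, $\PP(\text{no wire of $\Sigma$ is filled})\le\eta^{|\Sigma|}$.
\end{enumerate}
Then the active cells form a network with $\kappa=m\theta^2/16$ and $\varepsilon=2^{\max|W_x|}\sqrt\eta$.
\end{lemma}

\begin{proof}
The coboundary $w$ in (a) is proportional to $\phi^x_v+\phi^y_v$ on the active cells. Projecting onto $c^{1/2}w$ gives $\|Q(\phi^x_v+\phi^y_v)\|^2\ge2\theta$. By (b), $\|Q(\phi^x_v-\phi^y_v)\|^2\le\theta$. Subtracting, we find $\langle\phi^x_v,Q\phi^y_v\rangle\ge\theta/4$. Summing squares over the $m$ variables on $xy$ gives (N1).

By (W1), a site $x$ is intact if every wire of $W_x$ is filled. If all sites of $I$ are broken, then $\bigcup_{x\in I}W_x$ contains at least $|I|/2$ unfilled wires. A union bound over subsets gives (N2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Take $\theta=1/2$. Choose $m$, and then $N$, so that the second and third terms of $\delta$ in \eqref{eq:good} are each at most $\frac13(100d)^{-4}$. Let $S$ be the set of $k$-cells having a $(k-1)$-face in $Y$. Its density is as small as we like when $L$ is large. Give weight $t$ to the wires, $1$ to the active cells, and $1/t$ to the other cells of $S$. The coboundaries $w_v,w_f$ and the cycles of (W1) are supported in $S$, so the estimates below do not involve the other weights.

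Let $t\to\infty$. The energy of $w_v$ on inactive cells is $O(1/t)$, and so is that of the cycle extending $\phi^x_v-\phi^y_v$. This gives (a) and (b). For a wire $f$,
\[
1-Q_{ff}\le\|f-t^{-1/2}c^{1/2}w_f\|^2=O(1/t).
\]
A wire that belongs to $T$ is filled, so (D1) gives (c) with $\eta=O(1/t)$. Thus the network is good for large $t$, and Theorem~\ref{thm:network} applies.
\end{proof}

\section{Unweighted triangulations}\label{sec:books}

To prove Theorem~\ref{thm:tri}, we imitate a cell of large weight by many parallel disks.

\subsection{Books}
Put $s=d-k$, and let $\sigma$ be a $k$-simplex in a triangulation of $\R^d$. Stellar subdivision at $\sigma$ turns its star into $\bd\sigma*P_0$, where the $s$-ball $P_0$ is a cone over the link of $\sigma$. Choose a facet $\{v_0,\dots,v_s\}$ of $P_0$. For $i=0,\dots,\ell-1$ in turn, subdivide the facet $\tau_i=\{v_i,\dots,v_{i+s}\}$ stellarly with a new vertex $v_{i+s+1}$. Call the resulting ball $P$. The subdivision $\bd\sigma*P$ of the star is a \emph{book of length $\ell$} at $\sigma$. It leaves the boundary of the star unchanged.

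For $j>s$, the neighbors of $v_j$ in $P$ are the $v_i$ with $0<|i-j|\le s+1$. The \emph{page} at $v_j$ is the chain $v_j*\bd\sigma$. It consists of $k+1$ simplices and has boundary $\bd\sigma$. A simplex is \emph{deep} if it contains some $v_j$ with $j\ge2s+2$. Fix a vertex $o$ of $\sigma$, and let $g$ be the simplicial map to the old triangulation that sends all new vertices to $o$ and fixes the old ones. The pullback $g^*$ takes coboundaries to coboundaries.

Books can be inserted simultaneously at any family of $k$-simplices, no two of which lie in a common $d$-simplex. Say that a triangulation has \emph{degree at most $C$} if each $k$-simplex lies in at most $C$ $d$-simplices.

\begin{lemma}\label{lem:book}
Insert books of any length in a triangulation of degree at most $C$. There is a constant $C'$, depending only on $C$ and $d$, such that:
\begin{enumerate}
\item the new triangulation has degree at most $C'$;
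\item for every $k$-cochain $w$, the squares of the values of $g^*w$ on simplices that are not deep have sum at most $C'\|w\|^2$;
\item $g^*w$ takes the value $w(\sigma)$ on each page at $\sigma$, and vanishes on all deep simplices of that book except those of the form $v_j*(\sigma\sm o)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ball $P_0$ has at most $C$ facets, and each vertex lies in at most $s+1$ of the $\tau_i$. So each vertex of $P$ lies in boundedly many facets. Every $k$-simplex of a book contains a vertex of $P$, and an old $k$-simplex lies in at most $C$ books. This proves (1). Each book has boundedly many simplices that are not deep, and $g$ maps them into the star of $\sigma$. This proves (2). All vertices of $P$ in a deep simplex are new, so its image is degenerate unless it has the stated form. This proves (3).
\end{proof}

A book is not simply a parallel extension of the matroid, so the next statement needs an argument.

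\begin{lemma}\label{lem:fill}
Consider a wiring in a periodic triangulation with unit weights, in which no $d$-simplex contains two wires. Insert a book of length $\ell$ at every wire. For every $\eta>0$, condition \textup{(c)} of Lemma~\ref{lem:criterion} holds once $\ell$ is large.
\end{lemma}

\begin{proof}
Fix an integer $b$. In the book at a wire $\sigma$, let $i$ be one of the first $b$ positive multiples of $2s+2$. The sphere $\Gamma_i=\bd\sigma*\bd\tau_i$ encloses the vertices $v_j$ with $j>i+s$, which we call \emph{enclosed}. Let $K_i$ be the set of simplices $o*\zeta$, where $\zeta$ is a $(k-1)$-simplex of $\Gamma_i$ with $o\notin\zeta$ and $\zeta\ne\sigma\sm o$. Say that the book is \emph{sealed at $i$} if $K_i\subseteq T$.

First, books are usually sealed. Let $O_i$ be the set of $k$-simplices containing a vertex of $\tau_i$. It has bounded size, it contains $K_i$, and these sets are disjoint for different $i$ or different wires. For each $\zeta$ as above, $\cbd\zeta$ is supported in $O_i$ and meets $K_i$ only in $o*\zeta$. Condition on $T\sm O_i$, and let $Q'$ be the resulting projection. By (D3), $Q'$ fixes $\cbd\zeta$. Hence $|y(o*\zeta)|\le\|\cbd\zeta\|\,\|Q'y\|$ for all $y\in\R^{K_i}$. So the eigenvalues of $Q'_{K_iK_i}$ are bounded away from zero, and by (D1) the book is sealed at $i$ with conditional probability at least some $p=p(d)>0$. It follows that
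\begin{equation}\label{eq:sealed}
\PP(\text{none of $h$ given books is sealed anywhere})\le(1-p)^{bh}.
\end{equation}

Second, a sealed book whose wire is unfilled has few cells in $T$. Let $J_i$ be the set of $k$-simplices containing an enclosed vertex. Let $\cB_i\subseteq\R^{J_i}$ be spanned by the coboundaries of the $(k-1)$-simplices containing an enclosed vertex. Its orthogonal complement in $\R^{J_i}$ consists of the chains with boundary in $\Gamma_i$. Every $(k-1)$-cycle in $\Gamma_i$ has the form $\bd y'+\mu\,\bd\sigma$ with $y'\in\R^{K_i}$: after subtracting such terms, all its simplices contain $o$, and so it vanishes. Suppose that the book is sealed at $i$ and that $|T\cap J_i|>\dim\cB_i$. Then some nonzero chain $y$ on $T\cap J_i$ has boundary in $\Gamma_i$, and so $\bd(y-y')=\mu\,\bd\sigma$. Since $T$ supports no cycle, $\mu\ne0$, and $\sigma$ is filled. Thus a book that is sealed at $i$ and unfilled has $|T\cap J_i|\le\dim\cB_i$.

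Third, this shortage is unlikely. Let $w=g^*w_\sigma$, with $w_\sigma$ from (W2). Let $y_\sigma$ be the component of $w|_{J_i}$ orthogonal to $\cB_i$. By Lemma~\ref{lem:book}, the norm of $w$ outside $J_i$ is bounded independently of $\ell$. As $Q$ fixes $w$ and $\cB_i$, we get $\|(I-Q)y_\sigma\|=O(1)$. On the other hand, the $\ell-i$ pages at enclosed vertices are disjoint and orthogonal to $\cB_i$, and $w$ is $1$ on each. Therefore $\|y_\sigma\|^2\ge(\ell-i)/(k+1)$.

Now fix $h$ wires and an index $i$ for each. Let $J$ be the union of their sets $J_i$, and $\cB$ the sum of their spaces $\cB_i$. The matrix $Q_{JJ}$ is the identity on $\cB$. By (D2), $\PP(|T\cap J|\le\dim\cB)$ is the determinant of $I-Q_{JJ}$ on the orthogonal complement of $\cB$. Extend the normalized $y_\sigma$ to an orthonormal basis of that complement. Hadamard's inequality then gives
\begin{equation}\label{eq:unfilled}
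\PP(|T\cap J|\le\dim\cB)\le(C''/\ell)^h,
\end{equation}
where $C''$ does not depend on $\ell$ or $h$.

If no wire of $\Sigma$ is filled, then at least half of their books are sealed nowhere, or at least half are sealed somewhere. By \eqref{eq:sealed} and \eqref{eq:unfilled}, for $\ell\ge bC''$ this has probability at most
\[
2^{|\Sigma|}\Big((1-p)^{b|\Sigma|/2}+(bC''/\ell)^{|\Sigma|/2}\Big).
\]
Choose $b$ large, and then $\ell$.
\end{proof}

\subsection{The subdivision}
We insert books twice: first to multiply the active cells, and then to strengthen the wires.

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
Let $\X_0$ be the barycentric subdivision of the common refinement of the given triangulation and the cubical lattice. Each of its $d$-simplices contains at most one $k$-simplex lying in the cubical $k$-skeleton. Let $C_0$ bound its degree. Let $C_1$ and $C_2$ be the constants obtained from $C_0$ by applying Lemma~\ref{lem:book} once and twice. Put $\theta=1/((s+3)C_2)$. Choose $m$ and $N$ for this $\theta$ as in the proof of Theorem~\ref{thm:cube}, and take the wiring of $\X_0$ given by Proposition~\ref{prop:wiring}.

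Form $\X_1$ by inserting a book of length $(s+2)(t+1)$ at each active simplex $\sigma$, periodically. Consider the $t$ pages at the vertices $v_j$ with $j=(s+2)i$ and $2\le i\le t+1$. In each, declare $v_j*(\sigma\sm o)$ to be active, with the site and label of $\sigma$ and the orientation of the page. Declare the other $k$ simplices to be wires of that site. Keep the old wires.

This is again a wiring. For (W1), replace $\sigma$ by the appropriate combination of its pages. The pullbacks of the old $w_v$ and $w_f$ vanish on the new wires, by Lemma~\ref{lem:book}(3); this gives (W3), and (W2) for the old wires. For a new wire $f$, take $w_f=\pm\cbd(f\sm o)$. The chosen vertices $v_j$ are pairwise nonadjacent, so no $d$-simplex of $\X_1$ contains two wires.

If the old $w_v$ has energy $\mathcal E$ on the active cells, then the new one has energy $t\mathcal E$ on the active cells, and total energy at most $(s+2)(t+1)\mathcal E+C_1\|w_v\|^2$. Fix $t$ so large that the active fraction is at least $1/(s+3)$.

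Form $\X_2$ by inserting a book of length $\ell$ at each wire of $\X_1$, periodically. Since $w_v$ vanishes on the wires, pulling it back multiplies its energy by at most $C_2$ and preserves its values on the active cells. This gives condition (a) of Lemma~\ref{lem:criterion}. In the cycle extending $\phi^x_v-\phi^y_v$, replace each wire by the average of its $\ell$ pages. The energy on inactive cells becomes $O(1/\ell)$, which gives (b) for large $\ell$. Lemma~\ref{lem:fill} gives (c), with $\eta$ as small as we wish. So $\X_2$ contains a good network when $\ell$ is large, and Theorem~\ref{thm:network} completes the proof.
\end{proof}

\section{Corollaries}\label{sec:cor}

\subsection{The range of Pemantle's theorem}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
For $2\le k\le d-2$, Theorems~\ref{thm:tri} and~\ref{thm:cube} give examples that are almost surely neither acyclic nor one-ended. For $k=1$, both assertions follow from the periodic form of Theorem~\ref{thm:classical}.

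Let $k=d-1$. The edges of the dual graph that do not cross $F$ form its random spanning forest $F^*$, with reciprocal weights \cite[\S4]{Lyons09}. Every $(d-1)$-cycle, finite or infinite, is the boundary of a function on the $d$-cells. It is supported on $F$ exactly when that function is constant on the components of $F^*$. So $F$ is one-ended if and only if $F^*$ is connected, that is, if and only if $d\le4$. Since each component of $F^*$ has one end, the edge dual to a cell $e\notin F$ cuts off a finite subtree. The boundary of the corresponding union of $d$-cells is a finite cycle through $e$ supported on $F\cup\{e\}$. Thus $\bd e$ bounds in $F$ for every $e$, and $F$ is acyclic.
\end{proof}

\subsection{The cubical lattice with equal weights}
Taking all weights outside $S$ equal to $1$ in Theorem~\ref{thm:cube} gives the following.

\begin{corollary}
Let $2\le k\le d-2$. One can change the unit weights of the cubical lattice on a periodic set of arbitrarily small density so that $\HH_{k-1}(F;\Q)$ and $H^k_c(F;\Q)$ are almost surely infinite-dimensional.
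\end{corollary}

So if Lyons's original forest is acyclic or one-ended for some $2\le k\le d-2$, then that property is destroyed by arbitrarily sparse periodic changes of weights, which never happens for graphs. We expect instead that the area law holds for every periodic triangulation and every periodic weighting in this range. Theorem~\ref{thm:rank} holds in that generality. What is missing is a replacement for Lemma~\ref{lem:cancel}.

\end{document}
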